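# A Short Proof of the Core Model Bound for the Splitting Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zapletal's theorem that $s(\kappa)\ge\kappa^{++}$ at a regular $\kappa>\aleph_0$ yields an inner model of $\exists\alpha\ o(\alpha)\ge\alpha^{++}$.

## 0. Introduction

At an uncountable regular $\kappa$, large values of the splitting number $s(\kappa)$ require large cardinals. Suzuki [7] showed that $s(\kappa)>\kappa$ exactly when $\kappa$ is weakly compact, and Kamo forced $s(\kappa)\ge\kappa^{++}$ from a supercompact cardinal (see [1]). Zapletal [8], [9] obtained the lower bound stated below. Ben-Neria and Gitik [1] proved it optimal, and extended it to larger values of $s(\kappa)$ by analysing long iterations of extenders. We give a new proof of Zapletal's bound.

**Theorem.** *If $s(\kappa)\ge\kappa^{++}$ for some regular $\kappa>\aleph_0$, then there is an inner model of $\exists\alpha\ o(\alpha)\ge\alpha^{++}$. Hence*
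$$\mathrm{Cons}(\exists\kappa>\aleph_0\text{ regular},\ s(\kappa)\ge\kappa^{++})\to\mathrm{Cons}(\exists\alpha\ o(\alpha)\ge\alpha^{++}).$$

We quote the same three properties of the core model $K$ as [8], and no lemma of that paper. Three ideas come from it: placing unsplit sets in an elementary submodel, deriving a $K$-ultrafilter from a function into $V_\kappa\cap K$, and using the absence of a derived measure from the target model. A related use of pseudo-intersections occurs in Gitik's bound for $P_{\kappa^{++}}$-points [2, Theorem 5.2] and in [3].

The new step is to examine the initial segments of a set $A$ that generates a measure of $K$. Almost every $A\cap\alpha$ either generates a measure of $K$ too, or is prevented from doing so by a function in $K$. We record these objects in a single function, and one ultrapower of $K$ refutes both alternatives. This removes from the argument of [8] the ultrapower of the submodel, the comparison of its core model with $K$, the two factor maps into it, and the recursion of length $\kappa^{++}$.

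## 1. Preliminaries

**Definition 1.** Let $\kappa$ be regular. A set $X$ *splits* $C\in[\kappa]^\kappa$ if $|C\cap X|=|C\setminus X|=\kappa$. The *splitting number* $s(\kappa)$ is the least size of a family $\mathcal S\subseteq\mathcal P(\kappa)$ such that each $C\in[\kappa]^\kappa$ is split by a member of $\mathcal S$.

**Definition 2.** Let $\delta$ be an ordinal of uncountable cofinality and let $A\subseteq\delta$ be unbounded. A *tail* of $A$ is a set $A\setminus\beta$ with $\beta<\delta$. A function $g:\delta\to\delta$ is *regressive* if $g(\alpha)<\alpha$ for all $\alpha>0$. For a class $M$, we call $A$ *$M$-normal in $\delta$* if every regressive $g:\delta\to\delta$ in $M$ is constant on a tail of $A$.

Suppose $M$ is an inner model, or an elementary submodel of some $H_\theta$ with $\delta\in M$. Then an $M$-normal set $A$ *decides* every $X\in\mathcal P(\delta)\cap M$: some tail of $A$ is contained in $X$ or is disjoint from $X$. To see this, apply the definition to the characteristic function of $X\setminus\{0,1\}$.

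Normal sets come from the classical least function argument, as in [8, Corollary 4].

**Lemma 3.** *Let $\kappa>\aleph_0$ be regular with $s(\kappa)>\kappa^+$. Suppose that $\mathcal F=M\cap{}^\kappa\kappa$ has size at most $\kappa^+$, contains the identity and is closed under composition. Then some set is $M$-normal in $\kappa$.*

*Proof.* Choose $C\in[\kappa]^\kappa$ that is split by no fibre $f^{-1}\{\gamma\}$ with $f\in\mathcal F$ and $\gamma<\kappa$. Call $f\in\mathcal F$ *divergent* if all its fibres meet $C$ in bounded sets. The identity is divergent, and every other $f\in\mathcal F$ is divergent or constant on a tail of $C$.

The relation "$f<f'$ on a tail of $C$" is well-founded because $\operatorname{cf}\kappa>\omega$. Let $f$ be minimal among the divergent functions. Then $B=f[C]$ is unbounded. If $g\in\mathcal F$ is regressive, then $g\circ f<f$ on a tail of $C$. By minimality, $g\circ f$ is constant on some tail $C\setminus\beta$. So $g$ is constant on $B$ outside the bounded set $f[C\cap\beta]$. ∎

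## 2. Proof of the Theorem

Assume that no inner model satisfies $\exists\alpha\ o(\alpha)\ge\alpha^{++}$. Mitchell's core model $K$ then has the following properties [5], [6]. (For the form of (K2) used here, see also [4, Theorem 2.16].)

- **(K1)** $K$ satisfies ZFC and GCH, and in $K$ the Mitchell order well-orders the normal measures on each cardinal.
- **(K2)** Every nontrivial elementary embedding of $K$ into a transitive class is the map of a linear iteration of $K$ by normal measures, each belonging to the model it is applied to, with strictly increasing critical points.
- **(K3)** Every $K$-normal $K$-ultrafilter with a well-founded ultrapower belongs to $K$.

If $A$ is $K$-normal in $\delta$, put
$$U_A=\{X\in\mathcal P(\delta)\cap K: X\text{ contains a tail of }A\}.$$
This is a $K$-normal $K$-ultrafilter. Any countably many of its members have a common point, since $\operatorname{cf}\delta>\omega$. So its ultrapower is well-founded, and by (K3) **$U_A$ belongs to $K$**, where it is a normal measure on $\delta$.

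We use (K2) only through the next observation.

**Lemma 4.** *Let $i:K\to N$ be elementary, with $N$ transitive and critical point $\kappa$. Let $U=\{X\in\mathcal P(\kappa)\cap K:\kappa\in i(X)\}$. Then $V_{\kappa+2}\cap N\subseteq K$ and $U\notin N$.*

*Proof.* By (K2), $i=k\circ i_0$, where $i_0:K\to K_1$ is the ultrapower by a normal measure $U_0\in K$ on $\kappa$. The map $k:K_1\to N$ is the identity, or has a critical point $\mu>\kappa$ that is measurable in $K_1$. In the latter case $k$ fixes every element of $V_\mu\cap K_1$.

Thus $k$ fixes $\kappa$, which gives $U=U_0$. It also fixes the set $V_{\kappa+2}\cap K_1$, which gives $V_{\kappa+2}\cap N=V_{\kappa+2}\cap K_1$. The lemma follows, since $K_1\subseteq K$ and no measure belongs to its own ultrapower. ∎

Now suppose, for a contradiction, that $\kappa>\aleph_0$ is regular and $s(\kappa)\ge\kappa^{++}$. By GCH in $K$, Lemma 3 provides a set that is $K$-normal in $\kappa$. So $\kappa$ is measurable in $K$. Put $R=V_\kappa\cap K$.

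By (K1), $K$ contains at most $\kappa^+$ subsets of $R$. It also contains at most $\kappa^+$ normal measures on $\kappa$, because $o^K(\kappa)<(\kappa^{++})^K$. For each of these measures that has the form $U_A$, choose one such $A$. Let $\theta$ be large and regular. Take $M\prec H_\theta$ of size $\kappa^+$ that has as elements all the chosen sets and all members of $\mathcal P(R)\cap K$.

By Lemma 3 there is a set $B$ that is $M$-normal in $\kappa$. It is $K$-normal as well, since functions from $\kappa$ to $\kappa$ are subsets of $R$. Hence there is a $K$-normal set $A\in M$ with
$$U_A=U_B.$$
Call this measure $U$. Below, *almost all $\alpha$* means all $\alpha$ in some tail of $B$. Let
$$S=\{\alpha<\kappa:\operatorname{cf}\alpha>\omega\text{ and }A\cap\alpha\text{ is unbounded in }\alpha\}.$$

**Claim 5.** *Almost all $\alpha$ belong to $S$.*

*Proof.* If $0<\alpha<\kappa$ and $\alpha\notin S$, then $\sup(A\cap\alpha)<\alpha$ or $\operatorname{cf}\alpha=\omega$. Either way there are ordinals $c_n(\alpha)<\alpha$, for $n<\omega$, with supremum $\sup(A\cap\alpha)$. Put $c_n(\alpha)=0$ for all other $\alpha$.

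By elementarity we may choose the regressive functions $c_n$ in $M$. Since $\operatorname{cf}\kappa>\omega$, they are all constant on one tail of $B$. So $\sup(A\cap\alpha)$ is the same for all $\alpha\notin S$ in this tail. As $A$ is unbounded, such $\alpha$ are bounded in $\kappa$. ∎

Define a function $F$ on $\kappa$ as follows.

- If $\alpha\in S$ and $A\cap\alpha$ is $K$-normal in $\alpha$, let $F(\alpha)=U_{A\cap\alpha}$.
- If $\alpha\in S$ and $A\cap\alpha$ is not $K$-normal in $\alpha$, let $F(\alpha)$ be a regressive function $\alpha\to\alpha$ in $K$ that is constant on no tail of $A\cap\alpha$.
- If $\alpha\notin S$, let $F(\alpha)=0$.

In every case $F(\alpha)\in V_{\alpha+2}\cap K\subseteq R$. The requirements on $F$ can be stated with the parameters $\kappa$, $A$ and $R$, so we may take $F\in M$. Put
$$D=\{Y\in\mathcal P(\kappa\times R)\cap K:(\alpha,F(\alpha))\in Y\text{ for almost all }\alpha\}.$$

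Each $Y\in\mathcal P(\kappa\times R)\cap K$ lies in $M$, so $B$ decides $\{\alpha:(\alpha,F(\alpha))\in Y\}$. Thus $D$ is a $K$-ultrafilter, and any countably many of its members have a common point. Let $i:K\to N$ be the ultrapower of $K$ by $D$, with $N$ transitive. For functions $h_1,\dots,h_n\in K$ on $\kappa\times R$, Łoś's theorem reads
$$N\models\varphi([h_1],\dots,[h_n])\iff K\models\varphi\big(h_1(\alpha,F(\alpha)),\dots,h_n(\alpha,F(\alpha))\big)\text{ for almost all }\alpha.$$
Let $p$ and $q$ be the projections of $\kappa\times R$ onto $\kappa$ and $R$.

**Claim 6.** *The critical point of $i$ is $\kappa=[p]$, and $U=\{X\in\mathcal P(\kappa)\cap K:\kappa\in i(X)\}$.*

*Proof.* Suppose $[h]<[p]$. We may assume that $h:\kappa\times R\to\kappa$ and that $h(\alpha,y)<\alpha$ whenever $\alpha>0$. Then $h\in M$, so $\alpha\mapsto h(\alpha,F(\alpha))$ is a regressive function in $M$. It is constant on a tail of $B$, so $[h]=i(\gamma)$ for some $\gamma<\kappa$.

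Conversely, $i(\gamma)<[p]<i(\kappa)$ for all $\gamma<\kappa$. So the ordinal $[p]$ equals $\{i(\gamma):\gamma<\kappa\}$. Hence $i$ is the identity on $\kappa$, and $[p]=\kappa<i(\kappa)$. Finally, $\kappa\in i(X)$ iff almost all $\alpha$ lie in $X$, that is, iff $X\in U_B=U$. ∎

Let $x=[q]$. By Łoś's theorem and Claim 6, $x\in V_{\kappa+2}\cap N$. Lemma 4 therefore gives
$$x\in K\quad\text{and}\quad x\ne U.$$
The set of $\alpha\in S$ for which $A\cap\alpha$ is $K$-normal belongs to $M$, so $B$ decides it. By Claim 5, one of two cases holds.

*Case 1: $F(\alpha)=U_{A\cap\alpha}$ for almost all $\alpha$.* Then $x$ is a family of subsets of $\kappa$, all of them in $K$. For $X\in\mathcal P(\kappa)\cap K$ we have $X=i(X)\cap[p]$, so
$$X\in x\iff X\cap\alpha\in U_{A\cap\alpha}\text{ for almost all }\alpha.$$
If $X\in U=U_A$, then $X$ contains a tail of $A$, and the right side holds. If $X\notin U$, then $X$ is disjoint from a tail of $A$, and the right side fails. So $x=U$, a contradiction.

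*Case 2: for almost all $\alpha$, $F(\alpha)$ is a regressive function on $\alpha$ that is constant on no tail of $A\cap\alpha$.* Then $x$ is a regressive function on $\kappa$. Since $x\in K$ and $A$ is $K$-normal, $x$ is constant on $A\setminus\beta$ for some $\beta<\kappa$. Moreover,
$$i(x)\restriction[p]=i(x)\restriction\kappa=x=[q],$$
so $F(\alpha)=x\restriction\alpha$ for almost all $\alpha$. Thus, for almost all $\alpha>\beta$, the function $F(\alpha)$ is constant on the tail $(A\cap\alpha)\setminus\beta$, a contradiction.

Both cases are impossible, and the Theorem follows. ∎

## 3. Open problems

1. As noted in [1], the second conclusion of Lemma 4 fails in core models with extenders. Can the argument above nevertheless be adapted to give a short proof of the Ben-Neria–Gitik bound for $s(\kappa)\ge\lambda$?
2. Can the Theorem be derived from (K1) and (K3) alone?
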